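\documentclass[twocolumn,twoside]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\efq}{\ef_q}
\newcommand{\efqm}{\ef_{q^m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\ex}{\mathbb{E}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{A Short Proof for the Repair of Reed--Solomon Codes Evaluated on
Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the repair of a single erasure in the Reed--Solomon code of
codimension $q^s$ whose evaluation set is a $d$-dimensional
$\efq$-subspace $U\subseteq\efqm$. Berman, Buzaglo, Dor, Shany, and Tamo
proved that $r$ symbols of $\efq$ from each surviving node suffice when
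$ms\geq d(m-r)$, subject to additional hypotheses if $q=2$. We give a
short and self-contained proof of their theorem. It rests on one counting
identity and treats all $q$ and all $U$ at once, so the additional
hypotheses can be dropped. In every case of the original theorem, the
guaranteed success probability of the random construction also improves,
from at least $1/3$ to more than $1/2$.
\end{abstract}

\section{Introduction}

A distributed storage system protects a file by encoding it and placing
each coordinate of the codeword on a separate {\it node}. When one node
fails, its content is rebuilt from data sent by the others, and the amount
of data sent is the {\it repair bandwidth}. The problem of minimizing this
quantity was posed by Dimakis {\it et al.}~\cite{DGWWR}, who also proved
the {\it cut-set} lower bound on it.

For Reed--Solomon (RS) codes over $\efqm$, Guruswami and
Wootters~\cite{GW} showed how to save bandwidth by sending a few
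$\efq$-symbols from every node, and they described all linear schemes of
this kind by means of dual codewords. Dau and Milenkovic~\cite{DM} used
linearized polynomials to repair RS codes of codimension $q^s$ with $m-s$
symbols per node. Tamo, Ye, and Barg~\cite{TYB} reached the cut-set bound
with very large $m$, and Li, Wang, and Jafarkhani~\cite{LWJ} obtained
tradeoffs for smaller $m$, in particular for evaluation points lying in a
subfield.

Berman, Buzaglo, Dor, Shany, and Tamo~\cite{BBDST} considered evaluation
on an $\efq$-subspace $U$ of dimension $d$. Their main theorem states that
$r$ symbols per node suffice whenever $ms\geq d(m-r)$, with extra
hypotheses for $q=2$ (Theorem~\ref{thm:old} below). They first reduce the
problem to finding an $r$-dimensional subspace $V$ that forms a {\it good}
pair with $U$. They then use trace-dual bases to reformulate goodness
twice in terms of Moore matrices, bound from above the number of tuples
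that violate the last reformulation, and divide by a lower bound on the
number of linearly independent tuples. The loss in this division leads to
the three cases of their theorem.

In this paper we keep their reduction and their idea of drawing $V$ at
random, and we replace the rest of the argument by one observation. There
is a random subspace $J\subseteq U$ such that every linear map on $U$ is
exactly as likely to have its {\it image inside} $V$ as to {\it vanish on}
$J$. Polynomials that vanish on $J$ are controlled by counting roots, and
the theorem follows from a single chain of equalities with one inequality.
The proof needs no dual bases, no numerical estimates, and no distinction
between values of $q$. It also covers the case left open in~\cite{BBDST},
where $q=2$, $ms=d(m-r)$, and $U$ is arbitrary.

The ingredients have classical origins. Lemma~\ref{lem:roots} is the
maximum rank distance property of the codes of Delsarte~\cite{Del} and
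Gabidulin~\cite{Gab}, and it takes the place
of~\cite[Prop.~10]{BBDST}.\footnote{Statement numbers in~\cite{BBDST}
and~\cite{Rav} refer to the arXiv versions.} The count behind
Lemma~\ref{lem:swap} is the one used for binomial moments of rank-metric
codes (see~\cite{GY} and~\cite[Lemma~30]{Rav}), applied to a square matrix
and to its transpose. Our contribution is its use in the repair problem.
None of these results is assumed below.

Section~\ref{sec:prelim} fixes notation, proves two standard lemmas, and
states the theorem of~\cite{BBDST}. Section~\ref{sec:lrs} shows how a good
pair gives a repair scheme and proves the counting identity. The main
theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:eg} works
out an example, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power, and $m,d,s,r$ are integers with
$1\leq s<d\leq m$ and $0\leq r\leq m$. Subspaces, dimensions, and linear
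maps are over $\efq$ unless another field is named. We fix a subspace
$U\subseteq\efqm$ of dimension $d$ and write
$$
n=q^d,\qquad \Delta=ms-d(m-r).
$$

\subsection{Linearized Polynomials}

Let
$$
\cG=\left\{a_1X^q+a_2X^{q^2}+\cdots+a_sX^{q^s}~:~a_i\in\efqm\right\}.
$$
This is a vector space with $q^{ms}$ elements, each of which acts on
$\efqm$ as a linear map.

\begin{lemma}\label{lem:roots}
For every subspace $J\subseteq U$, fewer than $q^{m(s-\dim J)}$ nonzero
polynomials in $\cG$ vanish on $J$.
\end{lemma}

\begin{proof}
A nonzero $g\in\cG$ is a polynomial in $X^q$ of degree at most $q^{s-1}$,
and $x\mapsto x^q$ is injective, so $g$ has at most $q^{s-1}$ roots. Hence
it cannot vanish on a subspace of dimension $s$, which proves the claim
when $\dim J\geq s$. Otherwise, add $s-\dim J$ vectors to $J$ to span a
subspace of dimension $s$. Two polynomials in $\cG$ that vanish on $J$ and
agree on these vectors are equal. Thus at most $q^{m(s-\dim J)}$
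polynomials in $\cG$ vanish on $J$, and one of them is zero.
\end{proof}

\subsection{Reed--Solomon Codes}

The RS code of codimension $q^s$ evaluated on $U$ is
$$
C(U,s)=\left\{(P(u))_{u\in U}:P\in\efqm[X],\ \deg P<n-q^s\right\}.
$$
Its parity checks come from the following fact.

\begin{lemma}\label{lem:parity}
If $Q\in\efqm[X]$ and $\deg Q\leq n-2$, then $\sum_{u\in U}Q(u)=0$.
\end{lemma}

\begin{proof}
By Lagrange interpolation on $U$, the coefficient of $X^{n-1}$ in $Q$,
which is zero, equals
$\sum_{u\in U}Q(u)/\prod_{w\in U\setminus\{u\}}(u-w)$. Each denominator is
the product of all nonzero elements of $U$.
\end{proof}

\subsection{Linear Repair Schemes}

For a codeword $(c_u)_{u\in U}$, node $u$ stores $c_u$. We say that
$C(U,s)$ has a {\it linear repair scheme with $r$ symbols per node} if the
following holds for every $z\in U$. Each node $u\neq z$ can be assigned
$r$ linear functionals $\efqm\to\efq$ so that, on $C(U,s)$, the symbol
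$c_z$ is a linear function of the $(n-1)r$ values that these functionals
take on the stored symbols.

The result that we reprove is the following.

\begin{theorem}[{\cite[Thm.~17]{BBDST}}]\label{thm:old}
Each of the conditions below implies that $C(U,s)$ has a linear repair
scheme with $r$ symbols per node.
\begin{enumerate}
\item $q\geq 3$ and $\Delta\geq 0$.
\item $q=2$, $r\geq 2$, and $\Delta\geq 1$.
\item $q=2$, $\Delta=0$, and $U$ is a subspace over $\ef_{q^a}$, where
$a=\gcd(m,d)$.
\end{enumerate}
\end{theorem}

\section{Linear Repair Schemes from Pairs of Subspaces}\label{sec:lrs}

Let $V\subseteq\efqm$ be a subspace of dimension $r$. Restricting a
polynomial to $U$ and reducing its values modulo $V$ defines a linear map
$$
\Phi_V\colon\cG\to\hom_{\efq}(U,\efqm/V),
$$
whose kernel is
$$
K_V=\{g\in\cG~:~g(U)\subseteq V\}.
$$

\begin{definition}
The pair $(U,V)$ is {\it good} if $\Phi_V$ is onto.
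\end{definition}

This agrees with~\cite[Def.~8]{BBDST}, where the matrix of $\Phi_V$ is
called $M_2$. The domain of $\Phi_V$ has $q^{ms}$ elements and its target
has $q^{d(m-r)}$ elements. Therefore
\begin{equation}\label{eq:kernel}
|K_V|\geq q^{\Delta},\ \text{with equality iff $(U,V)$ is good.}
\end{equation}

The next proposition is the reduction of~\cite[Prop.~7]{BBDST}, which
builds on~\cite{GW} and~\cite{DM}. We prove it by writing down the scheme.

\begin{proposition}\label{prop:repair}
If $(U,V)$ is good, then $C(U,s)$ has a linear repair scheme with $r$
symbols per node.
\end{proposition}

\begin{proof}
Fix a basis $v_1,\ldots,v_r$ of $V$, a basis $b_1,\ldots,b_m$ of $\efqm$,
and a nonzero linear functional $\lambda\colon\efqm\to\efq$. To repair
node $z$, each node $u\neq z$ transmits
$$
\lambda\left(\frac{v_ic_u}{u-z}\right),\qquad 1\leq i\leq r.
$$

Since $\Phi_V$ is onto, for each $j$ there is $g_j\in\cG$ such that
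$f_j(X)=b_jX+g_j(X)$ maps $U$ into $V$. The polynomial $f_j(X)/X$ has
degree less than $q^s$ and constant term $b_j$. If $c_u=P(u)$ with
$\deg P<n-q^s$, then Lemma~\ref{lem:parity} applies to
$P(X)f_j(X-z)/(X-z)$ and gives
$$
\lambda(b_jc_z)=-\sum_{u\in U\setminus\{z\}}
\lambda\left(\frac{f_j(u-z)\,c_u}{u-z}\right).
$$
As $f_j(u-z)\in V$, the right-hand side is a fixed linear combination of
the transmitted symbols. Finally, the linear map
$x\mapsto(\lambda(b_jx))_{j=1}^m$ is injective, because the elements
$b_jx$ span $\efqm$ when $x\neq0$. Inverting it recovers $c_z$.
\end{proof}

From now on, $V$ is drawn uniformly from the $r$-dimensional subspaces of
$\efqm$. The following identity turns the condition that defines $K_V$
into a vanishing condition.

\begin{lemma}\label{lem:swap}
There is a random subspace $J\subseteq U$ such that, for every linear map
$h\colon U\to\efqm$,
$$
\prob\big(h(U)\subseteq V\big)=\prob\big(h(J)=0\big).
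$$
\end{lemma}

\begin{proof}
Put $t=m-r$ and fix a linear surjection $\pi\colon\efqm\to U$. Draw $W$
uniformly from the $t$-dimensional subspaces of $\efqm$, and let
$J=\pi(W)$.

A finite vector space has as many subspaces of codimension $t$ as of
dimension $t$. In particular, there are equally many choices for $V$ and
for $W$. The choices of $V$ with $h(U)\subseteq V$ correspond to the
subspaces of codimension $t$ in $\efqm/h(U)$. The choices of $W$ with
$h(J)=0$ are the subspaces of dimension $t$ in $\ker(h\circ\pi)$. Both
$\efqm/h(U)$ and $\ker(h\circ\pi)$ have dimension $m-\dim h(U)$, so these
two counts are equal as well.
\end{proof}

\section{Existence of Linear Repair Schemes}\label{sec:main}

We can now prove the main theorem. It contains Theorem~\ref{thm:old},
since each of the three conditions there includes $\Delta\geq0$.

\begin{theorem}\label{thm:main}
For every $q$ and every $U$, if $ms\geq d(m-r)$, then $C(U,s)$ has a
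linear repair scheme with $r$ symbols per node.
\end{theorem}

\begin{proof}
Let $J$ be as in Lemma~\ref{lem:swap}, and let $h\colon U\to\efqm$ be a
uniformly random linear map, independent of $V$ and $J$. For fixed $J$,
the map $h$ vanishes on $J$ with probability $q^{-m\dim J}$. For fixed
$V$, it maps $U$ into $V$ with probability $q^{-d(m-r)}$. Hence
\begin{align}
\ex|K_V|-1
&=\sum_{g\in\cG\setminus\{0\}}\prob\big(g(U)\subseteq V\big)\notag\\
&=\sum_{g\in\cG\setminus\{0\}}\prob\big(g(J)=0\big)
&&\text{(Lemma~\ref{lem:swap})}\notag\\
&<q^{ms}\,\ex\big[q^{-m\dim J}\big]
&&\text{(Lemma~\ref{lem:roots})}\notag\\
&=q^{ms}\,\prob\big(h(J)=0\big)\notag\\
&=q^{ms}\,\prob\big(h(U)\subseteq V\big)
&&\text{(Lemma~\ref{lem:swap})}\notag\\
&=q^{\Delta}.\label{eq:mean}
\end{align}
So $|K_V|<q^{\Delta}+1$ for some $V$. Since $\Delta\geq0$, the number
$q^{\Delta}$ is an integer, and thus $|K_V|\leq q^{\Delta}$.
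By~(\ref{eq:kernel}) the pair $(U,V)$ is good, and
Proposition~\ref{prop:repair} completes the proof.
\end{proof}

The same inequality bounds the success probability of the random choice.

\begin{corollary}\label{cor:prob}
Suppose that $\Delta\geq0$ and that $U$ is a subspace over a subfield
$\ef_{q^a}$ of $\efqm$ (one may always take $a=1$). Then
\begin{equation}\label{eq:prob}
\prob\big((U,V)\text{ is good}\big)>1-\frac{q^{-\Delta}}{q^a-1}.
\end{equation}
In particular, this probability exceeds $1/2$ under each condition of
Theorem~\ref{thm:old}.
\end{corollary}

\begin{proof}
Letting $\beta\in\ef_{q^a}$ act by $g(X)\mapsto g(\beta X)$ makes $K_V$ a
vector space over $\ef_{q^a}$. Thus $|K_V|$ is a power of $q^a$, and so is
$q^{\Delta}$, because $a$ divides $m$ and $d$. By~(\ref{eq:kernel}), the
random variable $|K_V|-q^{\Delta}$ is therefore zero when $(U,V)$ is good
and at least $(q^a-1)q^{\Delta}$ otherwise. Its mean is less than $1$
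by~(\ref{eq:mean}), and Markov's inequality gives~(\ref{eq:prob}).

The right-hand side of~(\ref{eq:prob}) is at least $1/2$ unless $q^a=2$
and $\Delta=0$. This covers the first two conditions. Under the third
condition $a\geq2$, since otherwise $ms=d(m-r)$ would force $d$ to divide
$s$, whereas $1\leq s<d$.
\end{proof}

The bound in~\cite[Thm.~18]{BBDST} is~(\ref{eq:prob}) with the subtracted
term multiplied by $(q-1)/(q-1-q^{-r})>1$. As observed there, a candidate
$V$ is tested by computing the rank of the $d(m-r)\times ms$ matrix of
$\Phi_V$. In the cases of Theorem~\ref{thm:old}, fewer than two trials are
needed on average.

\section{An Example}\label{sec:eg}

Take $q=2$, $m=8$, $d=4$, and $s=2$, so that $C(U,s)$ is a $[16,12]$ code
over $\ef_{2^8}$. There are $200787$ four-dimensional subspaces $U$.
Theorem~\ref{thm:old} gives $r=4$ for the $17$ of them that are subspaces
over $\ef_{2^4}$. Other results of~\cite{BBDST} give $r=4$ for some
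further structured choices, but for a general $U$ the guarantee is $r=5$,
a bandwidth of $75$ bits. Theorem~\ref{thm:main} gives $r=4$, a bandwidth
of $60$ bits, for every $U$.

The count can be followed explicitly for $r=4$. Here $\ker\pi$ has
dimension $4$. One choice of $W$ gives $\dim J=0$, and
$15\cdot15\cdot2=450$ choices give $\dim J=1$. For the other choices no
nonzero $g\in\cG$ vanishes on $J$. By Lemmas~\ref{lem:roots}
and~\ref{lem:swap}, the number of pairs $(g,V)$ with $g\neq0$ and
$g(U)\subseteq V$ is at most
$$
(2^{16}-1)+450\,(2^8-1)=180285.
$$
Hence, whatever $U$ is, at least $200787-180285=20502$ subspaces $V$ have
$K_V=\{0\}$ and form a good pair with it.

\section{Conclusion}\label{sec:conclusion}

We gave a short proof of the repair theorem of~\cite{BBDST}. It shows that
every RS code of codimension $q^s$ evaluated on a $d$-dimensional subspace
of $\efqm$ can be repaired with $\lceil m(d-s)/d\rceil$ symbols of $\efq$
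per node, with no exception for $q=2$.

In the newly covered case, where $q=2$, $ms=d(m-r)$, and $U$ is arbitrary,
our argument proves that a good pair exists, but it does not bound the
success probability below by an absolute constant. We leave open whether
such a bound holds, and whether a good pair can be written down explicitly
for every $U$.

\end{document}
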